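# Optimal sampling of the profiles of uniform random mappings and surjections

Claude

*Autonomous unpublished manuscript*

**Abstract.** The profile of a mapping from $[n]$ to $[k]$ is the histogram of its preimage sizes. Carayol and Rotondo sample the profile of a uniform random mapping or surjection within logarithmic factors of its expected length, using exact real arithmetic and unit-cost special functions. We remove both the logarithmic factors and the real arithmetic. For all $n$ and $k$, we give an exact word-RAM sampler whose expected time is proportional to the expected length of the profile. The same sampler reads $O(1+H)$ random bits on average, where $H$ is the entropy of the profile. We also determine the expected length and the entropy up to absolute constants. In particular, this settles the question of Devroye and Los on the region $n>k\log k$.

## 1 Introduction

A uniform random mapping from $[n]=\{1,\dots,n\}$ to $[k]$ throws $n$ balls into $k$ bins. Conditioning on no bin being empty gives a uniform surjection, and then forgetting the names of the bins gives a uniform partition of $[n]$ into $k$ blocks. This article determines the cost of sampling these objects when all labels are ignored.

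**The profile of a mapping.** The *size-vector* of $f\colon[n]\to[k]$ is $(|f^{-1}(1)|,\dots,|f^{-1}(k)|)$. Let $y_j$ be the number of its entries equal to $j$. The *profile* of $f$ is the list of the pairs $(j,y_j)$ with $y_j>0$, sorted by $j$. Its *length* is the number of pairs. All histograms below are stored in this form.

**Objectives of the article.** An exact sampler must write its output. It must also read, on average, at least as many fair bits as the binary entropy of that output [10]. We want one algorithm that meets both lower bounds up to absolute constants, with no relation assumed between $n$ and $k$.

**Framework for the complexity analysis.** We use a word RAM with words of $w=\Theta(\log(n+k))$ bits and unbounded memory. It has the usual integer instructions, including multiplication, division and location of the most significant bit. One more instruction returns any requested number $b\le w$ of fair bits. We count instructions (*time*) and random bits separately, and no precomputation is free. A rational is *short* if its numerator and denominator fit in $O(1)$ words.

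Two quantities in Appendix B, the precision of a lazy comparison and a block index, are unbounded and can make integers spill into further words. Both have exponential tails, and the cost of a spill is polynomial in the quantity that caused it. Expected costs therefore change only by a constant factor.

Logarithms are natural unless a base is shown. The symbols $O$, $\lesssim$, $\gtrsim$ and $\asymp$ hide constants independent of $n$ and $k$.

**Statement of the main results.** Set $s=0$ for mappings and $s=1$ for surjections. The profile is deterministic if $k=1$ or $n=sk$, so we assume $k\ge2$ and $n>sk$. Put $\lambda=n/k-s\ge 1/k$, and define

$$
\Lambda=\begin{cases}\dfrac{\log k}{\log(e\lambda^{-1}\log k)}&\text{if }\lambda\le\log k,\\[3mm] \sqrt{\lambda\log(ek^2/\lambda)}&\text{if }\log k<\lambda\le k^2,\\[1mm] k&\text{if }\lambda>k^2,\end{cases}
\qquad
\beta=\begin{cases}\log(e+k\lambda^2)&\text{if }\lambda<1,\\[1mm] 1+|\log(k^2/\lambda)|&\text{if }\lambda\ge1.\end{cases}
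$$

**Proposition 1.** *The length $L$ and the entropy $H$ of the profile of a uniform random mapping or surjection satisfy $\mathbb E[L]\asymp\Lambda$ and $1+H\asymp\Lambda\beta$.*

**Theorem 2.** *The profile of a uniform random mapping or surjection can be sampled exactly on the word RAM in expected time $O(\Lambda)$, using $O(\Lambda\beta)$ random bits in expectation, uniformly in $n$ and $k$.*

By Proposition 1, these bounds are $O(\mathbb E[L])$ and $O(1+H)$. They also give the optimal complexity in both models discussed in [5].

- The extended real RAM simulates each of our instructions in constant time. The complexity there is $\Theta(\mathbb E[L])$.
- If each random bit costs one unit of time on the word RAM, the complexity is $\Theta(1+H)$.

**Methods.** The multiplicities $y_j$ are independent Poisson variables conditioned on two linear equations. Carayol and Rotondo solve these equations for two adjacent multiplicities, then rescale the acceptance probability as in [1, 2]. Two multiplicities account for a vanishing share of the fluctuations as $\lambda$ grows, and this costs them $\Theta(n/k)$ rounds.

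We instead set aside a flat *layer* of the Poisson intensity, on two adjacent intervals of length $d\asymp\sqrt{1+\lambda}$. One point of the layer fixes the total size modulo $d$. The two equations then determine the number of points in each interval. A round succeeds with probability bounded away from zero, and no recursion is needed.

**Related work.** Devroye and Los [7] gave an optimal real-RAM sampler for mappings with $k\le n\le k\log k$. They asked for time $O(\sqrt{(n/k)\log k})$ when $n>k\log k$, and for results in weaker machine models. Theorem 2 provides both. The closest work is that of Carayol and Rotondo [5], who leave open a word-RAM implementation with polylogarithmic overhead. The main time bounds compare as follows.

| Region | [5], extended real RAM | Theorem 2, word RAM |
|---|---|---|
| mappings, $k\log k<n\le k^3$ | $\min(k\log k,\ \sqrt\lambda\log^{3/2}k)$ | $\sqrt{\lambda\log(ek^2/\lambda)}$ |
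| mappings, $n>k^3$ | $k\log k$ | $k$ |
| surjections, $n\le k\log k$ | $(n/k)\log k$ | $\log k/\log(e\lambda^{-1}\log k)$ |

Several ingredients have earlier sources. The layer resembles the extraction of a Bernoulli part in proofs of local limit theorems [11], and Arratia and DeSalvo [1] exploit a parity constraint when sampling integer partitions. Our coins are a discrete form of von Neumann's run method [12], which Karney [9] used to sample normal laws with integer operations. Flat-then-geometric envelopes for discrete log-concave laws appear in Devroye [6]. Exact binomial sampling without real arithmetic is studied in [4, 8].

**Plan of the article.** Section 2 presents the Poisson model and the sampling primitives. Section 3 proves Theorem 2 and then Proposition 1. The appendices prove the auxiliary lemmas.

## 2 Profiles of independent Poisson random variables

Write $P_\mu$ for the mass function of $\mathtt{Poiss}(\mu)$ and $P^*_\mu$ for its maximum. Let $\sigma=\sqrt{1+\lambda}$. The definition of $\beta$ gives

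$$\beta\asymp\log(2+k/\sigma+\sigma/k)\ \text{ if }\lambda\gtrsim1,\qquad \beta\asymp\log(2+k\lambda^2)\ \text{ if }\lambda\lesssim1.\tag{1}$$

We use three facts from [3, Theorem 1.1, Proposition 3.1 and Corollary 4.3]. First, a log-concave law on $\mathbb Z$ with variance $v$ and largest mass $P^*$ satisfies

$$(1+12v)^{-1/2}\le P^*\le 2(1+4v)^{-1/2}.\tag{2}$$

Second, its entropy is at most $\frac12\log(2\pi e(v+\frac1{12}))$. Third, convolution preserves log-concavity.

### 2.1 The Boltzmann model

For $\omega>0$, let $X_1,X_2,\dots$ be iid with the log-concave law

$$p_j=\frac{\omega^j}{j!\,(e^\omega-s)},\qquad j\ge s,$$

and let $S_t=X_1+\dots+X_t$. Given $S_k=n$, a vector $(x_1,\dots,x_k)$ has probability proportional to $1/\prod x_i!$. This is the law of the size-vector, whatever the value of $\omega$.

Now take any $\kappa>0$ and independent variables $Y_j\sim\mathtt{Poiss}(\kappa p_j)$. They form the histogram of a $\mathtt{Poiss}(\kappa)$ number of the $X_i$. Let $\mathcal E$ be the set of histograms $y$ with $\sum y_j=k$ and $\sum jy_j=n$. Given $Y\in\mathcal E$, the histogram $Y$ has the law of the profile, and

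$$\Pr(Y\in\mathcal E)=P_\kappa(k)\Pr(S_k=n).\tag{3}$$

Let $g(\omega)=\mathbb E[X_1]-s$. For mappings, $g(\omega)=\omega$. For surjections, with $F(\omega)=(e^\omega-1)/\omega$ and $x=\omega/2$,

$$g(\omega)=\omega-1+\frac1{F(\omega)},\qquad g''(\omega)=\frac{x\coth x-1}{2\sinh^2x}\in\Big(0,\frac16\Big].$$

In this case $g'$ increases from $1/2$ to $1$. In both cases, therefore, $\operatorname{Var}X_1=\omega g'(\omega)\in[\omega/2,\omega]$, and the solution $\omega_*$ of $g(\omega_*)=\lambda$ lies in $[\lambda,2\lambda]$.

Call $\omega$ *admissible* if $|\omega-\omega_*|\le1/(2k)$. This implies $\lambda/2\le\omega\le5\lambda/2$. From now on $\omega$ is admissible, and $m=\max(s,\lfloor\omega\rfloor)$ is a mode of $p$. By (2), $p_m\asymp1/\sigma$.

**Lemma 3.** $\Pr(S_k=n)\gtrsim(k\lambda)^{-1/2}$.

*Proof.* At $\omega=\omega_*$, the sum $S_k$ has mean $n$ and variance at most $2k\lambda$, where $k\lambda\ge1$. Apply Jensen's inequality to the concave piecewise linear extension of $x\mapsto\log\Pr(S_k=x)$. It shows that $-\log\Pr(S_k=n)$ is at most the entropy of $S_k$, which proves the claim at $\omega_*$.

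The derivative of $\log\Pr(S_k=n)$ in $\omega$ is $k(\lambda-g(\omega))/\omega$. Its absolute value is at most $k$ on the admissible interval, so moving $\omega$ loses at most a factor $e^{1/2}$. ∎

Let $\varphi(t)=t\log(1+t/\lambda)$, and let $\psi$ be its inverse. For $c\ge1$ we have $c\varphi(t)\le\varphi(ct)\le c^2\varphi(t)$, hence

$$\sqrt c\,\psi(b)\le\psi(cb)\le c\,\psi(b).\tag{4}$$

The next lemma is proved in Appendix A.

**Lemma 4.**

- (a) *For integers $t\ge2$, $\log(p_m/p_{m+t})\asymp\varphi(t)$. If also $m-t\ge s$, then $\log(p_m/p_{m-t})\gtrsim\varphi(t)$.*
- (b) *If $k\lesssim\sigma$, then $\Lambda\asymp k$. If $k\gtrsim\sigma$, then $\Lambda\asymp\psi(\log(e+k/\sigma))$ and $\Lambda\gtrsim\sigma$.*
- (c) *If $k\gtrsim\sigma$ and $c>0$ is fixed, only $O(\Lambda)$ indices $j$ satisfy $kp_j\ge c$.*
- (d) *If $kp_m\ge1/e$, some integer $t\ge0$ satisfies $t+1\gtrsim\Lambda$ and $kp_{m+t}\ge e^{-2}$.*

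### 2.2 Sampling on the word RAM

A *ratio sequence* is a convex nonincreasing sequence $r_1,r_2,\dots$ in $[0,1]$ whose terms are short rationals computable in constant time. Write $\Pi(t)=r_1\cdots r_t$. A power of two $D\ge1$ is a *scale* of the sequence if $r_{D+1}\le D/(D+1)$. Finally, let

$$h(N,D)=N\log\Big(1+\frac DN\Big)+D\log\Big(1+\frac ND\Big)\asymp\min(N,D)\log\Big(2+\frac ND+\frac DN\Big),$$

with $h(0,D)=0$. This function is increasing and concave in $N$.

The following four lemmas are proved in Appendix B. All samplers are exact and all costs are expectations.

**Lemma 5 (coins).** *For a ratio sequence, $\mathtt{Bernoulli}(\Pi(t))$ can be sampled with $O(1)$ time and bits. If $t(1-r_t)\le1/2$, so can $\mathtt{Bernoulli}(2\Pi(t)-1)$.*

**Lemma 6 (standard laws).** *A Poisson, binomial or hypergeometric law $P$ with short parameters and variance $v$ can be sampled with $O(1)$ time and $O(\log(2+v))$ bits. For a given $x$, $\mathtt{Bernoulli}(P(x)/P^*)$ costs $O(1)$ time and bits.*

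**Lemma 7 (uniform histograms).** *Let $D$ be a power of two. The histogram of $N$ iid uniform elements of $\{0,\dots,D-1\}$ can be sampled with $O(1+\min(N,D))$ time and $O(h(N,D))$ bits.*

**Lemma 8 (sparse Poisson histograms).** *Take a ratio sequence with scale $D$ and a short $\theta\in(0,1]$. The histogram with independent entries $\mathtt{Poiss}(\theta\Pi(x))$, $x\ge0$, can be sampled with $O(1+\theta D)$ time and $O(1+h(\theta D,D))$ bits.*

*The same holds if the means are lowered by $\theta/2$ for $0\le x<x_0$, provided that $x_0\le D$ and $x(1-r_x)\le1/2$ for $1\le x<x_0$.*

## 3 Profiles of random mappings and surjections

### 3.1 The case of small $k$

**Proposition 9.** *Theorem 2 holds for mappings with $n\ge k^4$.*

*Proof.* Here $\Lambda=k$ and $\beta\ge\frac14\log n$. As in [5], draw the size-vector by $k-1$ successive binomials. By Lemma 6 this takes $O(k)$ time and $O(k\log n)$ bits. It remains to sort the vector.

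Choose a power of two $D$ with $\lambda\le D^2<4\lambda$. Give an entry $x$ the key $\lfloor k(x-\lambda)/D\rfloor$, clipped to $[-k^2,k^2]$. Radix sort by key in time $O(k)$, and finish by insertion sort. Only pairs with equal keys can still be inverted.

Two entries with equal keys either both lie at distance at least $kD/2$ from $\lambda$, or differ by less than $D/k$. The first event has probability $O(k^{-2})$ by Chebyshev's inequality. For the second, condition on their sum $T\sim\mathtt{Bin}(n,2/k)$. Each entry is then $\mathtt{Bin}(T,1/2)$, and $\mathbb E[(1+T)^{-1}]\le1/(2\lambda)$. By (2) and Jensen's inequality, the probability is $O((1+D/k)\lambda^{-1/2})=O(1/k)$. So there are $O(k)$ inversions on average. ∎

If $n\ge k\lceil\log_2 2k\rceil$, a mapping fails to be surjective with probability at most $ke^{-n/k}\le1/2$. For such surjections, we sample profiles of mappings until $y_0=0$. Here $\lambda\ge1$, so replacing $\lambda$ by $\lambda+1$ changes $\Lambda$ and $\beta$ by bounded factors. This case thus follows from Theorem 2 for mappings.

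Fix a large absolute constant $k_0$. Only finitely many of the remaining inputs have $k<k_0$, and we treat them by naive rejection from uniform mappings. We are left with the *main region*

$$k\ge k_0,\qquad n<k^4,\qquad\text{and}\quad\lambda<\log_2 2k\ \text{ if }s=1.$$

Sections 3.2–3.4 concern this region.

### 3.2 Parameters and rounded intensities

**Lemma 10.** *In deterministic time $O(\Lambda)$ one can compute a short admissible $\omega$, and a short number of the form $\kappa p_m$ with $\kappa=k+O(\sqrt k)$.*

The proof is in Appendix C. Set $\mu_j=\kappa p_j$. Then $\mu_m\asymp k/\sigma$ is known exactly, and $\mu_{j+1}=\mu_j\,\omega/(j+1)$. Since $P_\kappa(k)=P_k(k)e^{k-\kappa}(\kappa/k)^k\gtrsim k^{-1/2}$, equation (3) and Lemma 3 give

$$\Pr(Y\in\mathcal E)\gtrsim\frac1{k\sqrt\lambda}.\tag{5}$$

Let $D\ge1$ be the least power of two with $D^2\ge\omega$, and let $d=\max(1,D/8)$. Then $d\asymp D\asymp\sigma$.

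Going right from an index $j\ge m$, the successive ratios of $\mu$ are $r_i=\omega/(j+i)$. Going left from an index $j$ with $s<j\le m$, they are $r_i=(j+1-i)_+/\omega$. (For surjections we discard any point that this second sequence produces at index $0$.) Both are ratio sequences with scale $D$, because $r_{D+1}\le\omega/(\omega+D)\le D/(D+1)$.

The $\mu_j$ need not be short, so we round them on a window $W$. Put $\nu_m=\mu_m$.

- In the *sparse case* $\mu_m<1$, take $W=\{m\}$.
- In the *dense case* $\mu_m\ge1$, apply the recurrence outwards from $m$. At distance $t$, round the new value $\nu_j$ upwards to $O(\log kt)$ significant bits, with relative error at most $1/(kt^2)$. On the right, stop at the first $j\ge m+2d-1$ with $\nu_j<1$. On the left, stop when $\nu_j<1$ or $j=s$. Let $W$ be the set of indices visited.

Outside $W$, define $\nu_j$ by the exact recurrence, without computing it. Then

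$$\mu_j\le\nu_j\le e^{2/k}\mu_j,\qquad\sum_j(\nu_j-\mu_j)=O(1).\tag{6}$$

By Lemma 4(b,c), $|W|=O(\Lambda)$. The values in $W$ are short and take total time $O(\Lambda)$ to compute.

For $i\in W\setminus\{m\}$, let $\rho_i\le1$ be the value at $i$ before rounding divided by the value after rounding. For a histogram $y$, let $K_i$ count its points at $i$ or farther from $m$ on the same side. Then

$$\rho(y):=\prod_j(\mu_j/\nu_j)^{y_j}=\prod_{i\in W\setminus\{m\}}\rho_i^{K_i}.\tag{7}$$

A coin of this bias will cancel the rounding exactly.

### 3.3 The flat layer

The layer has intensity $\ell_j=\alpha_0/d$ on $[m,m+d)$, intensity $\ell_j=\alpha_1/d$ on $[m+d,m+2d)$, and intensity $0$ elsewhere. We choose $\alpha_0,\alpha_1$ as follows.

If $d=1$, then $\omega\le64$ and $\mu_m\asymp k$, so we are in the dense case. Take $\alpha_0=\nu_m\asymp k$ and $\alpha_1=\nu_{m+1}\asymp k\lambda$.

If $d\ge2$, take $\alpha_0=\alpha_1=d\mu_m/2\asymp k$. Here $\omega>16d^2$, so the ratios to the right of $m$ satisfy

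$$x(1-r_x)\le x^2/\omega\le1/4\qquad(1\le x<2d).\tag{8}$$

Thus $\mu_j\ge\frac34\mu_m$ throughout the layer. Also $d=O(k^{3/2})$, so $d\le\alpha_0^2$ once $k_0$ is large.

In both cases,

$$\ell_j\le\nu_j\ \text{ for all }j,\qquad d\sqrt{\alpha_0\alpha_1}\asymp k\sqrt\lambda.\tag{9}$$

### 3.4 The optimal sampler

**Algorithm 1.** Repeat the following round until it returns. A rejection starts a new round.

1. Draw independent $Z_j\sim\mathtt{Poiss}(\nu_j-\ell_j)$ for $j\ge s$. Put $M=k-\sum Z_j$ and $R=n-\sum jZ_j-mM$. Reject if $M<0$, or if $M=0$ and $R\ne0$.
2. If $M\ge1$, draw the histogram of $M-1$ uniform *offsets* in $\{0,\dots,d-1\}$. Add the unique last offset for which the sum $\Sigma$ of all $M$ offsets satisfies $\Sigma\equiv R\pmod d$. If $M=0$, put $\Sigma=0$.
3. Put $A_1=(R-\Sigma)/d$ and $A_0=M-A_1$. Reject if either is negative. Otherwise continue with probability
$$d^{\mathbf 1[M=0]}\,\frac{P_{\alpha_0}(A_0)\,P_{\alpha_1}(A_1)}{P^*_{\alpha_0}P^*_{\alpha_1}},$$
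and reject with the complementary probability.
4. Choose a uniform subset of $A_1$ of the $M$ offsets. An offset $u$ becomes a point at $m+d+u$ if it is chosen, and at $m+u$ otherwise. Add these points to $Z$, obtaining $y$.
5. Return $y$ with probability $\rho(y)$, and otherwise reject.

When $M=0$ and $d\ge2$, the number in step 3 equals $(d/\alpha_0^2)(P_{\alpha_0}(1)/P^*_{\alpha_0})^2$. So it is always a probability, and Lemmas 5 and 6 provide the coin at constant cost.

**Proposition 11.** *Algorithm 1 returns a profile with the required law. Each round succeeds with probability bounded below by a positive absolute constant.*

*Proof.* Consider the following reference experiment. Draw $Z$ as in step 1 and, independently, $A_0\sim\mathtt{Poiss}(\alpha_0)$ and $A_1\sim\mathtt{Poiss}(\alpha_1)$. Draw $M=A_0+A_1$ uniform offsets and a uniform $A_1$-subset $I$ of $[M]$. Place the points as in step 4. By Poisson splitting, the resulting histogram has independent $\mathtt{Poiss}(\nu_j)$ entries. An outcome $(z,a_0,a_1,u_1,\dots,u_M,I)$ has probability

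$$\Pr(Z=z)\,P_{\alpha_0}(a_0)P_{\alpha_1}(a_1)\,d^{-M}\binom M{a_1}^{-1}.\tag{10}$$

Its histogram lies in $\mathcal E$ exactly when $M=k-\sum z_j$ and $\sum u_i+da_1=R$.

For the analysis, we may suppose that the algorithm draws its offsets as an ordered list. Steps 1–4 then produce precisely the outcomes that satisfy these two equations. Each appears with probability (10) multiplied by $d/(P^*_{\alpha_0}P^*_{\alpha_1})$. For $M\ge1$, the factor $d$ arises because $u_M$ is not drawn. For $M=0$, it is inserted in step 3.

Next, $P_{\nu}(x)(\mu/\nu)^x=e^{\mu-\nu}P_\mu(x)$. A round therefore returns each $y\in\mathcal E$ with probability

$$\frac d{P^*_{\alpha_0}P^*_{\alpha_1}}\;e^{-\sum_j(\nu_j-\mu_j)}\;\Pr(Y=y).$$

This is proportional to the required law. Sum over $y\in\mathcal E$, and use $P^*_\alpha\le\alpha^{-1/2}$, which follows from (2). By (5), (6) and (9), the success probability is $\gtrsim d\sqrt{\alpha_0\alpha_1}/(k\sqrt\lambda)\asymp1$. ∎

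**Proposition 12.** *A round costs $O(\Lambda)$ time and $O(\Lambda\beta)$ bits in expectation.*

*Proof.* Lemma 4(b) gives $\min(k,d)=O(\Lambda)$. If $d\ge2$, then $\lambda\gtrsim1$, and (1) gives $h(k,d)=O(\Lambda\beta)$.

*Step 1, dense case.* The layer lies in $W$. Draw each $Z_j$ with $j\in W$ by Lemma 6. All the means are $O(k/\sigma)$. If $\lambda<1/4$, then moreover $m=s$ and $d=1$, the means at $m$ and $m+1$ vanish, and the others are $O(k\lambda^2)$. In either case, (1) shows that each draw uses $O(\beta)$ bits.

Draw each nonempty tail by Lemma 8, starting from the endpoint of $W$ and discarding the entry at that endpoint. This costs $O(D)=O(\Lambda)$ time and bits.

*Step 1, sparse case.* Here $d\ge2$ and $\mu_mD\asymp k\asymp\Lambda$. For $j\ge m$, use the second part of Lemma 8 with $\theta=\mu_m$ and $x_0=2d$, as (8) permits. For $j<m$, use its first part. The cost is $O(k)$ time and $O(1+h(k,d))$ bits.

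*Steps 2 and 4.* If $d=1$, they are deterministic and take constant time. Otherwise, since $M\le k$, Lemma 7 performs step 2 within the stated bounds.

For step 4, let $c_u$ be the multiplicity of the offset $u$. Scan the at most $\min(k,d)$ distinct offsets. For each, draw the number of chosen copies from its conditional hypergeometric law, whose variance is at most $c_u$. By concavity, the expected number of bits is
$$O\Big(\sum_u\log(1+c_u)\Big)=O\big(d\log(1+k/d)\big)=O(h(k,d)).$$

*Steps 3 and 5.* Step 3 has constant cost. By (7), step 5 takes at most $|W|$ coins from Lemma 5, each with a constant ratio sequence.

All the lists are produced in monotone order and have expected length $O(\Lambda)$. Merging them and computing $M$, $R$, $\Sigma$ and the $K_i$ takes $O(\Lambda)$ expected time. ∎

*Proof of Theorem 2.* Section 3.1 reduces the theorem to the main region. There the setup takes time $O(\Lambda)$ and no random bits. The rounds are iid, so Wald's equation and Propositions 11 and 12 give both bounds. ∎

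### 3.5 Expected length and entropy of the profile

*Proof of Proposition 1.* The upper bounds follow from Theorem 2, because a sampler writes $L$ pairs and reads at least $H/\log2$ bits on average. For the lower bounds, take $\omega=\omega_*$, $\kappa=k$ and $\mu_j=kp_j$. With these choices, (5) holds for all $n$ and $k$.

*Length.* As in [5], we compare half of the size-vector with iid variables. Let $k'=\lfloor k/2\rfloor$. The first $k'$ entries of the size-vector have density
$$\frac{\Pr(S_{k-k'}=n-x_1-\dots-x_{k'})}{\Pr(S_k=n)}$$
with respect to the law of $(X_1,\dots,X_{k'})$. By (2) and Lemma 3, this is at most an absolute constant $C$.

Let $L'$ count the distinct values among $X_1,\dots,X_{k'}$. Then
$$G:=\mathbb E[L']=\sum_j\big(1-(1-p_j)^{k'}\big)\gtrsim\sum_j\min(1,\mu_j)\gtrsim\Lambda.$$
Indeed, the last sum equals $k$ if $\mu_m<1/e$, and otherwise Lemma 4(d) applies.

The events that two given values occur are negatively correlated, since $1-p_i-p_j\le(1-p_i)(1-p_j)$. So $\operatorname{Var}L'\le G$. Chebyshev's inequality and the density bound give $\Pr(L\le G/2)\le4C/G$. If $G\ge8C$, then $\mathbb E[L]\ge G/4$. Otherwise $L\ge1$ suffices.

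*Entropy when $\mu_m<1/e$.* We use $H\ge-\log\max_y\Pr(Y=y\mid Y\in\mathcal E)$. Put $x=\log(1/\mu_m)>1$. Then $\Lambda\asymp k$, $\beta\lesssim x$ and $\sqrt\lambda\lesssim ke^x$. By Lemma 3, every profile has probability at most
$$\frac{k!\,p_m^k}{\Pr(S_k=n)}\lesssim k^{3/2}e^{-(k-1)x}.$$
Hence $H\ge kx/4-O(1)$, which together with $H\ge0$ suffices.

*Entropy when $\mu_m\ge1/e$.* We have $P^*_\mu\le(1+\mu)^{-1/2}$. This follows from $P_\mu^*=e^{-\mu}$ for $\mu<1$, and from $P_\mu^*\le(2\pi\lfloor\mu\rfloor)^{-1/2}$ for $\mu\ge1$. Also $\mu_m\mu_{m+1}\asymp k^2\lambda/\sigma^4$. With (5), this gives

$$H\ge\tfrac12Q-2\log\sigma-O(1),\qquad Q=\sum_{j\ge m+2}\log(1+\mu_j).\tag{11}$$

Since $\mu_{m+2}\asymp k\lambda^2/\sigma^5$, equation (1) gives $\beta\asymp\log(e+\mu_{m+2})$. We claim that $1+Q\gtrsim\Lambda\beta$.

Take $t$ from Lemma 4(d). If $t<2$, then $\Lambda=O(1)$ and the first term of $Q$ proves the claim. Otherwise the numbers $\log(e^3\mu_j)$, for $m+2\le j\le m+t$, form a concave sequence bounded below by $1$. Their sum is at least $\frac{t-1}2\log(e^3\mu_{m+2})\gtrsim\Lambda\beta$. Each of them is comparable to $\log(1+\mu_j)$, so the claim follows.

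Finally, $\Lambda\beta\gtrsim\sigma$, so the term $2\log\sigma$ in (11) is absorbed. We obtain $1+H\gtrsim\Lambda\beta$. ∎

## 4 Conclusion

The time and randomness needed to sample the profile of a uniform mapping or surjection are determined, up to absolute constants, on the whole parameter space. We have not optimized these constants. In particular, we do not claim that the number of bits read is asymptotic to the entropy.

Theorem 2 also supplies the word-RAM profile sampler assumed in the conclusion of [5]. With the reconstruction described there, it gives a uniform labeled surjection in expected time $O(n\log k)$ for all $n\ge k\ge2$, even when each random bit costs one unit.

## A Estimates around the mode: proof of Lemma 4

(a) Since $\omega-1<m\le\omega+1$,

$$\sum_{i=0}^{t-1}\log\Big(1+\frac i\omega\Big)\le\log\frac{p_m}{p_{m+t}}=\sum_{i=1}^t\log\frac{m+i}\omega\le t\log\Big(1+\frac{t+1}\omega\Big).$$

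By concavity, the left side is at least $\frac{t-1}2\log(1+t/\omega)$. As $\omega\asymp\lambda$, both sides are comparable to $\varphi(t)$. If $m-t\ge s$, then $m\le\omega$, and $\omega/(m-i)\ge1+i/\omega$ gives the same lower bound on the left of the mode.

(b) Because $\lambda\ge1/k$, the condition $k\lesssim\sigma$ implies $\lambda\gtrsim k^2$. Then $\Lambda\asymp k$ by definition; the first range of that definition can occur here only for bounded $k$.

Now let $k\gtrsim\sigma$ and $b=\log(e+k/\sigma)$. Substituting into $\varphi$ and using (4) shows that
$$\psi(b)\asymp\sqrt{\lambda b}\ \text{ if }b\lesssim\lambda,\qquad\psi(b)\asymp\frac b{\log(e+b/\lambda)}\ \text{ if }b\gtrsim\lambda.$$

- If $\lambda\le\log k$, then $b\asymp\log k$, so $\psi(b)\asymp\Lambda$. Moreover $\Lambda\ge\lambda$, and $\Lambda\gtrsim1$ since $\lambda\ge1/k$. Thus $\Lambda\gtrsim\sigma$.
- If $\log k<\lambda\le k^2$, then $b\asymp\log(ek^2/\lambda)\lesssim\lambda$, so $\psi(b)\asymp\Lambda\ge\sqrt\lambda\asymp\sigma$.
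- If $\lambda>k^2$, then $k\asymp\sigma$ and $b\asymp1$, so $\psi(b)\asymp\sigma\asymp\Lambda$.

(c) If $kp_j\ge c$ and $|j-m|\ge2$, then (a) gives $\varphi(|j-m|)\lesssim b$. Hence $|j-m|=O(\Lambda)$.

(d) Here $\log(e^2kp_m)\asymp b$. For a small absolute constant $c>0$, take $t=\lfloor\psi(cb)\rfloor$ if this is at least $2$, and $t=0$ otherwise. Both properties follow from (a), (b) and (4). ∎

## B Exact primitives on the word RAM

### B.1 Proof of Lemma 5

Put $\varepsilon_i=1-r_i$, and suppose first that $t\varepsilon_t\le1$. A *trial* draws independent uniform $U,V\in[0,1]$ and sets $I=\max(1,\lceil tU\rceil)$. It succeeds if $V<t\varepsilon_I$ and $I$ exceeds the index of the preceding trial, if there is one. Let $T$ be the number of successes before the first failure. Then

$$\Pr(T\ge a)=\sum_{i_1<\dots<i_a\le t}\varepsilon_{i_1}\cdots\varepsilon_{i_a}\le\frac1{a!}.$$

Consequently $\Pr(T\text{ even})=\sum_{a\ge0}(-1)^a\Pr(T\ge a)=\Pi(t)$.

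If $t\varepsilon_t\le1/2$, we may use the threshold $2t\varepsilon_I$ in the first trial. This doubles $\Pr(T\ge a)$ for every $a\ge1$, so $T$ is even with probability $2\Pi(t)-1$.

The uniform variables are revealed bit by bit. Each test is a monotone Boolean function of two of them, after reflecting one coordinate. With $b$ bits of each known, the test is decided unless it differs at the two extreme corners of the current dyadic square. This happens for at most one square on each of the fewer than $2^{b+1}$ diagonals, hence with probability at most $2^{1-b}$. The cost of a trial thus has bounded second moment. By Cauchy–Schwarz, the expected total cost is $O(\sum_a(a!)^{-1/2})=O(1)$.

If $t\varepsilon_t>1$, cut $[t]$ from the right into blocks of length $\lfloor1/\varepsilon_t\rfloor$, the last one possibly shorter. Flip the coins of the blocks from right to left, and stop at the first failure.

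By concavity, $\varepsilon_i\ge\varepsilon_t/2$ for $i\ge(t+1)/2$. A full block in this range therefore succeeds with probability at most $e^{-1/4}$. If there are $a$ such blocks, there are at most $2a+2$ blocks in all. The expected number of coins is at most $\sum_{i\ge0}e^{-i/4}+(a+2)e^{-a/4}=O(1)$. ∎

### B.2 A geometric envelope and the proof of Lemma 6

Let $D$ be a scale, and write $x=qD+u$ with $0\le u<D$. We claim that $c(x)=2^{q-1}\Pi(x)$ is at most $1$, and that $\mathtt{Bernoulli}(c(x))$ costs $O(1+q)$ time and bits. For $q=0$ this follows from Lemma 5. For $q\ge1$,

$$c(x)=\Pi(D)\cdot\prod_{a=1}^{q-1}\ \prod_{i=1}^D\Big(r_{aD+i}\,\frac{D+i}{D+i-1}\Big)\cdot\prod_{i=1}^ur_{qD+i}.$$

A product of nonnegative, convex, nonincreasing sequences has the same three properties. The bracketed factors are at most $1$ because $D$ is a scale. So Lemma 5 applies to each of these $q+1$ products, which proves the claim.

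*Proof of Lemma 6.* Degenerate laws are trivial. For the others, a mode and the variance are given by the usual formulas. In either direction from the mode, the $i$th ratio of successive masses is a constant times at most four factors of the form $(a-i)_+$ or $1/(a+i)$, with $a\ge0$. These ratios form a ratio sequence, so Lemma 5 gives the coin $P(x)/P^*$.

The least power of two $D$ with $D^2\ge8(1+12v)$ is a scale in both directions. Otherwise $\Pi(x)\ge1/e$ for $0\le x\le D$, whence $P^*\le e/(D+1)$, contradicting (2).

Choose a fair direction, an integer $q\ge0$ with probability $2^{-q-1}$, and a uniform $u\in\{0,\dots,D-1\}$. Propose the value at distance $x=qD+u$ from the mode in that direction. Accept it with probability $c(x)$, but always reject $x=0$ in the left direction.

Each value $z$ is returned with probability $P(z)/(8DP^*)$. By (2), $DP^*=O(1)$, so the expected number of proposals is bounded. Each costs $O(1)$ time and $O(1+\log D)$ bits on average. ∎

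### B.3 Proof of Lemma 7

Split the interval recursively into halves, dividing a count $c$ by a $\mathtt{Bin}(c,1/2)$ draw. Stop at empty intervals and at intervals of length one. If an interval holds a single point, draw its position directly. A left-to-right traversal gives the sorted histogram.

At depth $i<\log_2D$ there are at most $2^i$ intervals. If $2^i\le N$, splitting them costs $O(2^i)$ time and, by concavity, $O(2^i\log(2+N/2^i))$ bits. If $2^i>N$, both costs are bounded by a constant times the expected number of pairs that share an interval, which is $O(N^22^{-i})$.

An isolated point uses one bit for each remaining depth, and at most $\min(N,2^i)$ points are isolated at depth $i$. Summing over $i$ proves both bounds. ∎

### B.4 Proof of Lemma 8

We sample a Poisson histogram of intensity $2^{1-q}\theta$ on each block $[qD,(q+1)D)$, and then thin it.

Draw its total count from $\mathtt{Poiss}(4\theta D)$. For $q=0,1,\dots$, while $N_q>0$ points remain, assign $\mathtt{Bin}(N_q,1/2)$ of them to block $q$ and place them by Lemma 7. Keep each point at $x$ independently with probability $c(x)$. The resulting entries are independent Poisson variables with means $\theta\Pi(x)$.

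For the variant, keep a point at $x<x_0$ with probability $(2\Pi(x)-1)/4$ instead, using Lemma 5. Its entry then has mean $\theta\Pi(x)-\theta/2$.

Apart from the bits used for placement, stage $q$ costs $O((1+q)N_q)$, and $\mathbb E[N_q]=2^{2-q}\theta D$. These costs sum to $O(\theta D)$. By concavity and the inequality $h(x,D)\le x(1+\log(1+D/x))$, the expected number of placement bits is
$$O\Big(\sum_qh(2^{1-q}\theta D,D)\Big)=O\big(\theta D\log(2+1/\theta)\big)=O(h(\theta D,D)).\qquad∎$$

## C Computing the Boltzmann parameters: proof of Lemma 10

**The parameter $\omega$.** For mappings, take $\omega=\lambda$. For surjections in the main region, $\lambda=O(\log k)$ and $\Lambda\asymp\psi(\log k)$. We use Newton's method with doubling precision.

Start from $\omega_0=\min(2\lambda,1+\lambda)$. We have $\omega_*=1+\lambda-1/F(\omega_*)$ and $F(\omega)\ge e^{\omega/2}$. Hence

$$0\le\omega_0-\omega_*\le\min(\lambda,e^{-\lambda/2})\le2^{1-b_0},\qquad b_0=1+\big\lfloor\max(\lambda/2,\log_2(1/\lambda))\big\rfloor.$$

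Suppose the current error is at most $2^{1-b}$. Since $g'\ge1/2$ and $0<g''\le1/6$, an exact Newton step leaves an error of at most $\frac16\,2^{2-2b}$. Compute this step to accuracy $2^{-2b}$ and clip the result to $[\lambda,2\lambda]$. The error is then at most $2^{1-2b}$, so we may double $b$. Stop as soon as $2^{1-b}\le1/(2k)$. Every executed step has $b=O(\log k)$.

We have $g'=1-F'/F^2$, $F\ge1$ and $0\le F'\le F$. A step therefore needs $F$ and $F'$ only to absolute accuracy $c\,2^{-2b}$, for an absolute constant $c>0$.

In both Taylor series, the $j$th term is at most $\omega^j/j!\le(2e\lambda/j)^j$. For $j\ge31\lambda$ this is at most $e^{-\varphi(j)/2}$, and the numbers $\omega^j/j!$ at least halve at each step. So $O(1+\lambda+\psi(b))$ terms suffice. This is $O(\psi(b))$, because $b\ge b_0\gtrsim\varphi(1)+\varphi(\lambda)$.

Each term is obtained from the previous one in constant time. Fixed-point arithmetic with $O(\log k)$ bits is enough, since a rounding error is amplified by at most $e^\omega=k^{O(1)}$. By (4), the bounds $\psi(b)$ grow geometrically from step to step. The total time is $O(\psi(\log k))=O(\Lambda)$.

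**The intensity at the mode.** It is enough to approximate $p_m$ by a short rational with relative error $O(k^{-1/2})$, and to multiply by $k$.

If $\lambda<k$, then $\Lambda\asymp\psi(\log k)$. Compute $1/p_m=\sum_jp_j/p_m$ outwards from $m$ in fixed-point arithmetic, up to distance $T=\lceil C\psi(\log k)\rceil$. For $t\ge T$ we have $\varphi(t)\ge(Ct/T)\log k$. By Lemma 4(a), the omitted terms sum to $O(1/k)$ when the constant $C$ is large enough. This takes time $O(\Lambda)$.

If $\lambda\ge k$, then $s=0$ and $\Lambda\gtrsim\sqrt k$. Stirling's formula gives $p_m=(2\pi m)^{-1/2}(1+O(1/k))$. We approximate $\pi$ by $\Theta(\sqrt k)$ terms of Leibniz's series, and the square root by $O(\log k)$ bisection steps. This gives the required accuracy in time $O(\Lambda)$. ∎
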